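\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newenvironment{proofc}{{\noindent \textit{Proof of Claim.}}}{\hfill $\Box$\bigskip}

\begin{document}

\title{Non-monochromatic Cliques in a $k$-Edge-Coloured Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edges of an $n$-vertex graph are partitioned into classes $E_1,\ldots,E_k$. For every $r\ge 3$ and every $k$ we determine, up to $O(n)$ in each coordinate, which vectors $(|E_1|,\ldots,|E_k|)$ force a copy of $K_r$ meeting more than one class. As consequences we obtain Tur\'an and Erd\H{o}s--Stone theorems for non-monochromatic subgraphs, and the asymptotic minimum number of edges lying in a $K_r$ in a graph of any given density.
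\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and $n$ denotes the number of vertices. We start from the classical bound on the number of edges needed to force a clique.

\begin{theorem}[Tur\'an \cite{Tu}]\label{turan}
A graph with more than $\frac{r-2}{r-1}\cdot\frac{n^2}{2}$ edges has a $K_r$ subgraph.
\end{theorem}

A graph $G=(V,E)$ is \emph{$k$-edge-coloured} if it comes with a partition $E=\sqcup_{i=1}^k E_i$ into \emph{colour classes}. A subgraph is \emph{monochromatic} if its edges all lie in one class, and \emph{non-monochromatic} if they do not. DeVos, McDonald and Montejano asked how large the classes must be to force a non-monochromatic triangle. For two colours they showed that $|E|+\min\{|E_1|,|E_2|\}>\binom n2$ suffices, and deduced the following.

\begin{theorem}[DeVos, McDonald and Montejano \cite{DMM}]\label{dmm}
A $2$-edge-coloured graph with more than $\frac13\binom n2$ edges of each colour has a non-monochromatic triangle.
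\end{theorem}

For $k$ colours they conjectured that it suffices to have $2|E|-\max_i|E_i|>n^2/2$, or to have $|E_i|>n^2/(4k-2)$ for all $i$. M\"uyesser and Tait \cite{MT} considered larger cliques with two colours. They showed that Tur\'an's density is the threshold when $r$ is large in terms of the share of the smaller class, and gave a balanced colouring of a graph of density about $0.67508>\frac23$ with no non-monochromatic $K_4$.\footnote{This summary of \cite{MT} is from memory. None of our proofs depends on it.} In the companion problem of finding a rainbow triangle in three graphs on a common vertex set, the balanced case was solved in \cite{ADGMS} and the general case in \cite{FMR}.

We solve the non-monochromatic problem for all cliques, all numbers of colours and all class sizes. The answer takes one form for triangles and another for larger cliques.

\begin{theorem}\label{main3}
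If $G$ is a $k$-edge-coloured graph with no non-monochromatic triangle, then there are real numbers $a,b_1,\ldots,b_k\ge 0$ with sum $n$ such that
\[ |E_i|\le ab_i+\tfrac12 b_i^2\qquad\text{for } 1\le i\le k. \]
\end{theorem}

For fixed $r\ge4$ and $0\le z\le\frac1{r-1}$, define
\[ \rho(z)=(1-z)(1-2z),\qquad \beta(z)=2z\sqrt{(r-2)z(1-z)}. \]
On this interval $\rho$ decreases, $\beta$ increases, and $\rho+\beta$ decreases from $1$ to $\frac{r-2}{r-1}$; see (\ref{deriv}).

\begin{theorem}\label{mainr}
Let $r\ge4$, let $G$ be a $k$-edge-coloured graph with no non-monochromatic $K_r$, and let $E_1$ be a largest colour class. Then one of the following holds:
\begin{enumerate}
\item $|E|\le\frac{r-2}{r-1}\cdot\frac{n^2}{2}$.
\item $|E_1|=\rho(z)\frac{n^2}{2}$ and $|E|-|E_1|\le\beta(z)\frac{n^2}{2}$ for some $0\le z<\frac1{r-1}$.
\end{enumerate}
\end{theorem}

Both theorems are tight everywhere: any class sizes which they permit can be achieved to within $O(n)$ edges per class. We describe the graphs, ignoring rounding.

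For Theorem \ref{main3}, join an independent set of size $a$ completely to disjoint cliques of sizes $b_1,\ldots,b_k$, and give colour $i$ to the edges meeting the $i$th clique. With cliques of equal size, such graphs appear in \cite{ABH} and as the graphs $H^k_m$ of \cite{DMM}.

For the first outcome of Theorem \ref{mainr}, colour a balanced complete $(r-1)$-partite graph arbitrarily. For the second, take an independent set $Z$ of size $zn$, independent sets $Y_1,\ldots,Y_{r-2}$ each of size $n\sqrt{z(1-z)/(r-2)}$, and a clique $X$ on the remaining vertices. Add all edges between distinct sets, except those between $X$ and $Z$. Give colour $1$ to the $\rho(z)n^2/2-O(n)$ edges which avoid $Z$. The other $\beta(z)n^2/2$ edges lie in no $K_r$, so they may be coloured arbitrarily.

Next we specialize to classes of equal size. For $r\ge3$ and $k\ge2$ define
\[ c(r,k)=\begin{cases}
\frac1{4k-2}&\text{if } r=3,\\[2pt]
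\frac12\rho(z_0)=0.16877\ldots&\text{if } (r,k)=(4,2),\\[2pt]
\frac{r-2}{2k(r-1)}&\text{otherwise,}
\end{cases} \]
where $z_0=0.26909\ldots$ is the real root of $12z^3-8z^2+5z-1$.

\begin{corollary}\label{balanced}
A $k$-edge-coloured graph with more than $c(r,k)n^2$ edges of each colour has a non-monochromatic $K_r$. No smaller constant has this property.
\end{corollary}

So for $r\ge4$ it is enough to split Tur\'an's bound evenly among the colours, with a single exception. In the exceptional case the optimal density is $4c(4,2)=0.67508\ldots$, matching the construction mentioned above. For $r=3$, both conjectures of \cite{DMM} follow from Theorem \ref{main3}; see (\ref{linear}).

\begin{corollary}\label{stone}
Let $H$ be a graph with chromatic number $r\ge3$, let $k\ge 2$ and let $\varepsilon>0$. For large $n$, a $k$-edge-coloured graph with at least $(c(r,k)+\varepsilon)n^2$ edges of each colour has a non-monochromatic copy of $H$. If $r\ge4$ and $(r,k)\ne(4,2)$, then the constant is best possible for every such $H$.
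\end{corollary}

Our last corollary does not involve colours. F\"uredi and Maleki \cite{FM} found, up to $O(n)$, the least number of edges lying in triangles in a graph with a given number of edges, and Gruslys and Letzter \cite{GL} made this exact for large $n$. We obtain the analogue of the first result for every larger clique.

\begin{corollary}\label{covered}
Let $r\ge4$ and $0\le z<\frac1{r-1}$. In a graph with $(\rho(z)+\beta(z))\frac{n^2}{2}$ edges, at least $\rho(z)\frac{n^2}{2}$ edges lie in a $K_r$. This is best possible up to $O(n)$.
\end{corollary}

We do not determine the $O(n)$ terms. Nor do we determine the best constant in Corollary \ref{stone} for a general graph $H$ when $r=3$ or $(r,k)=(4,2)$.

\section{The Proof for Triangles}

A \emph{weighting} of a graph $G=(V,E)$ is a vector $w\in\mathbb{R}_{\ge0}^V$ with sum $1$. For $X\subseteq V$ we write $w(X)=\sum_{v\in X}w_v$. For $F\subseteq E$ and $v\in V$ define:
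\[ x_F=2\sum_{uv\in F}w_uw_v,\qquad d_F(v)=\sum_{u:\,uv\in F}w_u. \]
We call $x=x_E$ the \emph{density} of $w$ and $d(v)=d_E(v)$ the \emph{degree} of $v$, and we abbreviate $x_{E_i},d_{E_i}$ to $x_i,d_i$. If $u$ and $v$ are non-adjacent, then moving weight $t$ from $u$ to $v$ changes $x_F$ by exactly $2t(d_F(v)-d_F(u))$.

A \emph{peak} is the uniform weighting of a clique. A peak on $m$ vertices has density $1-\frac1m$. We need the symmetrization argument of Zykov \cite{Zy} and of Motzkin and Straus \cite{MS} in the following form.

\begin{lemma}\label{climb}
Every weighting $w$ is joined to a peak by a path of weightings, all supported within the support of $w$, along which the density does not decrease.
\end{lemma}

\begin{proof}
While the support has two non-adjacent vertices, move the weight of one to the other, choosing the recipient to have degree at least that of the donor. Once the support is a clique, the density is the concave function $1-\sum w_v^2$, and we move straight to its maximum.
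\end{proof}

It is helpful to have an extra colour for edges which lie in no triangle. Call a colouring $E=\sqcup_{i=0}^kE_i$ \emph{admissible} if every triangle is monochromatic and no edge of $E_0$ lies in a triangle. For a non-negative vector $\mathbf{x}=(x_0,\ldots,x_k)$ define
\[ \Psi(\mathbf{x})=\inf_{a>0}\Big(a+\frac{x_0}{2a}+\sum_{i=1}^k\big(\sqrt{x_i+a^2}-a\big)\Big). \]
This function is upper semicontinuous, and $\Psi(t^2\mathbf{x})=t\Psi(\mathbf{x})$ for $t>0$. We prove Theorem \ref{main3} in the following weighted form.

\begin{theorem}\label{weighted3}
Every weighting of a graph with an admissible colouring satisfies $\Psi(x_0,\ldots,x_k)\le1$.
\end{theorem}

To recover Theorem \ref{main3}, take $E_0=\emptyset$ and the uniform weighting, so that $x_i=2|E_i|/n^2$. The infimum is then attained at some $a\ge0$. Put $b_i=\sqrt{x_i+a^2}-a$, multiply $a,b_1,\ldots,b_k$ by $n$, and increase $b_1$ until their sum is $n$.

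\begin{proof}[Proof of Theorem \ref{weighted3}]
Fix $k$, and let $\theta$ be the supremum of $\Psi$ over all weighted graphs with an admissible colouring. Taking $a=1$ shows that $\theta$ is finite. Suppose (for a contradiction) that $\theta>1$.

First consider any $\mathbf{x}\ge0$ with $\sum x_i\le1$ and $\psi:=\Psi(\mathbf{x})>1$. Either $x_0>0$ or two other coordinates are positive, since otherwise $\Psi(\mathbf{x})=\max_i\sqrt{x_i}\le 1$. So the function of $a$ in the definition of $\Psi$ is decreasing near $0$. It has positive second derivative and tends to infinity with $a$. Hence it has a unique minimizer $a>0$, and both $a$ and $\Psi$ are smooth functions near $\mathbf{x}$. Define
\[ s_0=a,\quad b_0=\frac{x_0}{2a},\qquad s_i=\sqrt{x_i+a^2},\quad b_i=s_i-a\quad(1\le i\le k). \]
With $i$ ranging over $0,\ldots,k$, we have
\begin{equation}\label{params}
x_i=b_i(s_i+a),\qquad \psi=a+\sum_i b_i,\qquad \sum_i\frac{b_i}{s_i}=1,\qquad \frac{\partial\Psi}{\partial x_i}=\frac1{2s_i}.
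\end{equation}
The third identity says that the derivative with respect to $a$ vanishes. We always number the colours so that $x_1\ge x_i$ for $i\ge1$. We call colour $1$ \emph{red} and write $s=s_1$. Then $a\le s_i\le s$ for all $i$, and
\begin{equation}\label{sa}
\psi-s=\sum_{i\ne1}b_i\le s\sum_{i\ne1}\frac{b_i}{s_i}=s-b_1=a.
\end{equation}

Call a weighted graph with an admissible colouring \emph{optimal} if $\Psi>1$, all weights are positive, no other weighting gives a larger value of $\Psi$, and every edge outside $E_0$ lies in a triangle. Any example with $\Psi>1$ can be made optimal without decreasing $\Psi$. To see this, maximize $\Psi$ over its induced subgraphs, their admissible colourings and their weightings. Then delete the vertices of weight zero, and give colour $0$ to all edges which lie in no triangle. The last step cannot decrease $\Psi$, since $t\mapsto\sqrt{t+a^2}$ has slope at most $\frac1{2a}$.

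In the next three claims $G$ is any optimal graph, with parameters as above. The derivative of $\Psi$ with respect to $w_v$ is $\sum_i d_i(v)/s_i$, and by optimality it does not depend on $v$. Its weighted average is $\sum_i x_i/s_i=\psi$. Therefore
\begin{equation}\label{station}
\sum_{i=0}^k\frac{d_i(v)}{s_i}=\psi>1\qquad\text{for every } v\in V.
\end{equation}

\begin{claim}\label{bigclique}
$G$ has a red clique with at least $\max\{3,\frac1a\}$ vertices.
\end{claim}

\begin{proofc}
If $x_1=0$, then $G$ is triangle-free, so $x_0\le\frac12$ by Lemma \ref{climb} and $\psi=\sqrt{2x_0}\le1$. Hence there is a red edge, and so a red triangle. We may therefore assume $a<\frac13$. By (\ref{params}) and the Cauchy--Schwarz inequality,
\[ x=\sum_ib_is_i+a\sum_ib_i\ge\Big(\sum_ib_i\Big)^2+a\sum_ib_i=\psi(\psi-a)>1-a>\tfrac23. \]
Lemma \ref{climb} gives a path to a peak on more than $\frac1a$ vertices. This clique is monochromatic, say of colour $j\ge1$. No weighting on the path has $x_j=x/2$. Indeed, both $x_j$ and $x-x_j$ would then exceed $\frac13$, and a large blow-up of $G$, with the colours other than $j$ merged, would contradict Theorem \ref{dmm}. Since $x_j=x$ at the end of the path, we have $x_j>x/2$ at its start. Thus $j=1$.
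\end{proofc}

\begin{claim}\label{redset}
There is a set $N\subseteq V$ with $w(N)>s$ such that every edge of $G[N]$ is red.
\end{claim}

\begin{proofc}
Extend the clique of Claim \ref{bigclique} to a maximal clique $K$, which is again red, and put $m=|K|$. Let $j(v)\le m-1$ be the number of neighbours in $K$ of a vertex $v$. If $j(v)\ge2$, then all edges from $v$ to $K$ are red. So summing (\ref{station}) over $K$ gives
\begin{equation}\label{sumK}
m<\sum_{v:\,j(v)\le1}\frac{w_v}{a}+\sum_{v:\,j(v)\ge2}\frac{w_v\,j(v)}{s}.
\end{equation}
Put $\lambda=\frac{m-1}{s}-\frac1a$. If $\lambda\le0$, then (\ref{sumK}) gives $m<\frac1a$, which is false. Hence $\lambda>0$. Define $p(0)=0$ and $p(j)=\frac{j-1}{m-2}$ for $1\le j\le m-1$. The linear inequality $\frac js\le\frac1a+\lambda p(j)$ holds for $j=1$ and $j=m-1$, and so for all $j$ between them. Thus (\ref{sumK}) gives $m<\frac1a+\lambda\sum_vw_vp(j(v))$. On the other hand, $\frac1a+\lambda s=m-1+\frac{1-s}{a}<m$ by (\ref{sa}). Therefore
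\begin{equation}\label{expect}
\sum_vw_v\,p(j(v))>s.
\end{equation}

We choose $N$ at random, using intersecting families of the type studied by Erd\H{o}s, Frankl and Katona \cite{EFK}. Pick $u\in K$ uniformly. Independently, pick an integer $t$ with $2\le t\le\lceil m/2\rceil$ so that
\[ \Pr(t\le j)=\frac{m(j-1)}{j(m-2)}\qquad\text{for } 1\le j\le m/2. \]
This is possible because the right side increases from $0$ at $j=1$ to $1$ at $j=m/2$. Put $v$ in $N$ if $j(v)>m-t$, or if $j(v)\ge t$ and $v$ is adjacent to $u$.

Every $v\in N$ has $j(v)\ge t\ge2$, so its edges to $K$ are red. Any two vertices of $N$ have a common neighbour in $K$, so an edge between them is red. A vertex with $j(v)=j\le m/2$ belongs to $N$ with probability $\frac jm\Pr(t\le j)=p(j)$. If $j>m/2$, it is excluded with probability $\frac{m-j}{m}\Pr(t\le m-j)=p(m-j)=1-p(j)$. So the expectation of $w(N)$ is the left side of (\ref{expect}).
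\end{proofc}

\begin{claim}\label{grow}
There is a vector $\mathbf{h}\in[0,1]^{k+1}$ with $\sum_ih_i/s_i\ge\psi-s$ such that
\[ \Psi(\mathbf{x}+2\varepsilon\mathbf{h})\le\theta\big(1+\varepsilon(1-s)\big)\qquad\text{for all }\varepsilon\ge0. \]
\end{claim}

\begin{proofc}
Take $N$ from Claim \ref{redset} and let $O=V\setminus N$. For $v\in O$ and $i\ne1$, let $d_i'(v)$ be the weight of the vertices of $N$ joined to $v$ in colour $i$. Every edge of colour $i$ meets $O$, so
\begin{equation}\label{count}
x_i=\sum_{v\in O}w_v\big(d_i(v)+d_i'(v)\big).
\end{equation}
For each $v\in O$ add a new vertex $v^*$, joined to the neighbours of $v$ in $G$ with the same colours as $v$. No two new vertices are adjacent. Then, for each $i\ge2$ with $d_i'(v)/a>d_i(v)/s_i$, delete the edges of colour $i$ from $v^*$ to $O$ and recolour those from $v^*$ to $N$ with colour $0$.

A triangle $v^*uu'$ comes from a monochromatic triangle $vuu'$ of $G$, say of colour $i$. If colour $i$ had been altered at $v^*$, then $uu'$ would be an edge of $G[N]$ which is not red. So $v^*uu'$ has colour $i$, and the new colouring is admissible. For $v\in O$ we have
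\[ \sum_{i=0}^k\frac{d_i(v^*)}{s_i}\ge\sum_{i\ne1}\max\Big\{\frac{d_i(v)}{s_i},\frac{d_i'(v)}{a}\Big\}\ge\sum_{i\ne1}\frac{d_i(v)+d_i'(v)}{s_i+a}. \]
Put $h_i=\sum_{v\in O}w_vd_i(v^*)$. By (\ref{count}) and (\ref{params}) we get $\sum_ih_i/s_i\ge\sum_{i\ne1}b_i=\psi-s$.

Finally, give each $v^*$ weight $\varepsilon w_v$. The vector $\mathbf{x}$ becomes $\mathbf{x}+2\varepsilon\mathbf{h}$, and the total weight becomes $1+\varepsilon w(O)\le1+\varepsilon(1-s)$. The required inequality follows by rescaling and the definition of $\theta$.
\end{proofc}

Now take a sequence of optimal graphs with $\psi\to\theta$, and pass to a subsequence along which $\mathbf{x}$ and $\mathbf{h}$ converge. By upper semicontinuity $\Psi>1$ at the limit of the vectors $\mathbf{x}$. So $\Psi$ and the $s_i$ are smooth there, and $\Psi$ takes the value $\theta$. Both inequalities in Claim \ref{grow} pass to the limit, where the second is an equality for $\varepsilon=0$. Differentiating it at $\varepsilon=0$ gives
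\[ \theta-s\le\sum_i\frac{h_i}{s_i}\le\theta(1-s). \]
Since $s>0$ and $\theta>1$, this is a contradiction.
\end{proof}

\section{The Proof for Larger Cliques}

Fix $r\ge4$. The \emph{blocks} of a graph are the classes of the finest partition of $E$ in which every $K_r$ lies within one class. Every clique on at least $r$ vertices lies in one block. In a colouring with no non-monochromatic $K_r$, every block is monochromatic.

Let $\Omega$ be the set of weightings with density greater than $\frac{r-2}{r-1}$. It is relatively open in the simplex of weightings, so its connected components are relatively open and path-connected. A peak in $\Omega$ has at least $r$ vertices, so it determines a block. By Lemma \ref{climb} every component of $\Omega$ contains a peak. Our first task is to show that it determines only one block. Call a weighting \emph{regular} if all vertices in its support have the same degree, which is then equal to its density.

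\begin{lemma}\label{mindeg}
Suppose that $U\subseteq V$ contains the support of a weighting and that $d(v)>\frac{r-2}{r-1}$ for all $v\in U$. Then the edges of $G[U]$ lie in one block.
\end{lemma}

\begin{proof}
Any $r-1$ or fewer vertices of $U$ have a common neighbour in $U$. So $G[U]$ is connected, and each of its triangles extends to a $K_r$. If $uv$ and $uv'$ are edges of $G[U]$, then $u,v,v'$ have a common neighbour $v''\in U$, because $r\ge4$. Both edges lie in the block of $uv''$.
\end{proof}

\begin{lemma}\label{pass}
Peaks in the same component of $\Omega$ determine the same block.
\end{lemma}

\begin{proof}
We use a mountain pass argument. Suppose the lemma is false, and let $c>\frac{r-2}{r-1}$ be the largest number such that some component $\mathcal{C}$ of $\{w:x(w)\ge c\}$ contains peaks from two blocks. The maximum exists because there are finitely many peaks, and a nested intersection of compact connected sets is connected. By Lemma \ref{climb} and the choice of $c$, each component of $\{w:x(w)>c\}$ contains peaks from exactly one block, which we call the block of that component.

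We label every $w\in\mathcal{C}$ with a block. If $w$ is regular, its label is the block containing all edges in its support, which exists by Lemma \ref{mindeg}. Otherwise define $\xi(w)\in\mathbb{R}^V$ by $\xi(w)_v=w_v(d(v)-x(w))$. Then $w+\varepsilon\xi(w)$ is a weighting for $0\le\varepsilon\le1$. The derivative of its density at $\varepsilon=0$ is $2\sum_vw_v(d(v)-x(w))^2>0$. So for all small $\varepsilon>0$ it lies in one component of $\{x>c\}$, and we label $w$ with the block of that component. Peaks are labelled with their own blocks. Since $\mathcal{C}$ is connected, it is enough to show that the label is locally constant.

Suppose $w\in\mathcal C$ is not regular. There is $\varepsilon_0>0$ such that, for all $w'$ near $w$, the density of $w'+\varepsilon\xi(w')$ strictly increases for $0\le\varepsilon\le\varepsilon_0$. The endpoint $w'+\varepsilon_0\xi(w')$ depends continuously on $w'$, so all nearby points of $\mathcal{C}$ have the label of $w$.

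Suppose $w\in\mathcal C$ is regular. Let $U$ be the set of vertices whose degree under $w$ exceeds $\frac{r-2}{r-1}$. By Lemma \ref{mindeg}, the label of $w$ contains all edges of $G[U]$. Let $w'\in\mathcal{C}$ be near $w$. If $w'$ is regular, then it has the same label, as its support contains that of $w$. If not, take $w''=w'+\varepsilon\xi(w')$ with $\varepsilon>0$ small, so that $w''$ is near $w$ and $x(w'')>c$. Move all weight of $w''$ outside $U$ to a vertex in the support of $w$. We remain near $w$ throughout, so the recipient has larger degree than the donors, and the density does not decrease. Lemma \ref{climb} now leads to a peak inside $U$ without leaving $\{x>c\}$. Hence $w'$ has the label of $w$.
\end{proof}

For $w\in\Omega$, the \emph{main block} of $w$ is the block determined by the peaks in its component. Put $\kappa(z)=\sqrt{(r-2)z/(1-z)}$, which increases from $0$ to $1$ on $[0,\frac1{r-1}]$. Direct calculation gives
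\begin{equation}\label{deriv}
\beta(z)=2z(1-z)\kappa(z),\qquad \rho'(z)=-(3-4z),\qquad \beta'(z)=(3-4z)\kappa(z).
\end{equation}
In particular, the density of any $w\in\Omega$ equals $\rho(\zeta)+\beta(\zeta)$ for a unique $\zeta\in[0,\frac1{r-1})$.

\begin{theorem}\label{weightedr}
If $w\in\Omega$ has density $\rho(\zeta)+\beta(\zeta)$ and main block $R$, then $x_R\ge\rho(\zeta)$.
\end{theorem}

To recover Theorem \ref{mainr}, suppose its first outcome fails and apply Theorem \ref{weightedr} to the uniform weighting. Since $R$ is monochromatic, $x_1\ge\rho(\zeta)$, and so $x_1=\rho(z)$ for some $0\le z\le\zeta$. Then $x=\rho(\zeta)+\beta(\zeta)\le\rho(z)+\beta(z)$, which is the second outcome.

\begin{proof}[Proof of Theorem \ref{weightedr}]
Let $(G,w)$ be a counterexample with as few vertices as possible. Call the edges of $R$ \emph{red} and those of $B=E\setminus R$ \emph{blue}. Every red edge lies in a red $K_r$, and every clique on at least $r$ vertices is all red or all blue. Our assumption is that $x_B>\beta(\zeta)$.

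Any weighting in the same component of $\Omega$ for which $x$ and $x_B$ are both at least as large is also a counterexample. These weightings form a compact set, so we may assume that $w$ maximizes $x_B$ among them. All of them have full support. Indeed, by Lemma \ref{climb}, the main block computed in the subgraph induced by the support is contained in $R$, so that subgraph would be a smaller counterexample.

If $u,v$ are non-adjacent and both $d(u)\le d(v)$ and $d_B(u)\le d_B(v)$, then moving all weight from $u$ to $v$ contradicts full support. So every non-edge has a \emph{lower end} $u$ and an \emph{upper end} $v$, with
\begin{equation}\label{ends}
d(u)<d(v)\qquad\text{and}\qquad d_B(u)>d_B(v).
\end{equation}
Since $x_B>0$, the graph is not complete. Thus $d$ is not constant, and there is a Lagrange multiplier $\mu$ such that $d_B(v)+\mu d(v)$ does not depend on $v$. By (\ref{ends}) we have $\mu>0$.

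Choose $z\in(0,\frac1{r-1})$ with $\kappa(z)=\frac{\mu}{1+\mu}$. By (\ref{deriv}), the function $\beta+\mu(\rho+\beta)$ on $[0,\frac1{r-1}]$ is smallest at $z$, where it equals $\mu(1-z)$. Averaging over the vertices therefore gives
\begin{equation}\label{lagr}
d_B(v)+\mu d(v)=x_B+\mu x>\mu(1-z)\qquad\text{for every } v\in V.
\end{equation}
Let $\bar d(v)=1-d(v)$ be the weight of $v$ together with its non-neighbours. Then (\ref{lagr}) reads
\begin{equation}\label{nondeg}
\bar d(v)<z+\frac{d_B(v)}{\mu}.
\end{equation}
Put $y=z+z/\mu=z/\kappa(z)$. Then $(r-2)y=\kappa(z)(1-z)$, so $1=z+(r-2)y(1+\frac1\mu)$. Since $y>z$, we obtain
\begin{equation}\label{room}
z+(r-2)y<1\qquad\text{and}\qquad (r-1)z+\frac{2(r-2)z}{\mu}<1.
\end{equation}

The idea of symmetrizing with respect to two densities at once is due to F\"uredi and Maleki \cite{FM}. We apply it to two non-edges simultaneously. For $F\subseteq E$, let $\langle\cdot,\cdot\rangle_F$ be the bilinear form given by the adjacency matrix of $(V,F)$. Let $e_v$ be the unit vector at $v$.

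\begin{claim}\label{second}
Let $uv$ and $u'v'$ be distinct non-edges with lower ends $u$ and $u'$, and put $\alpha_F=\langle e_v-e_u,\,e_{v'}-e_{u'}\rangle_F$. Then $\alpha_B+\mu\alpha_E\ge0$, and $\alpha_B,\alpha_E$ are not both zero.
\end{claim}

\begin{proofc}
Put $g=d(v)-d(u)>0$ and $g'=d(v')-d(u')>0$. Adding $t(e_v-e_u)+t'(e_{v'}-e_{u'})$ to $w$ changes $x$ and $x_B$ by
\[ 2(tg+t'g')+2tt'\alpha_E\qquad\text{and}\qquad -2\mu(tg+t'g')+2tt'\alpha_B, \]
respectively. Take $t>0$ small and $t'=-tg/(g'+t\alpha_E)<0$. Then $x$ is unchanged and $x_B$ changes by $2tt'(\alpha_B+\mu\alpha_E)$, so the inequality follows from maximality. If $\alpha_B=\alpha_E=0$, then we may increase $t$ until some weight vanishes, without changing $x$ or $x_B$. This contradicts full support.
\end{proofc}

Let $Q\neq\emptyset$ be the set of lower ends of non-edges, let $K=V\setminus Q$, and let $D\subseteq K$ be the set of vertices adjacent to all others.

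\begin{claim}\label{twocliques}
$Q\cup D$ is a clique, and $K$ is a red clique with at least $r$ vertices.
\end{claim}

\begin{proofc}
Every non-edge meets $Q$, so $K$ is a clique. If $Q$ contained a non-edge, then its upper end would be the lower end of another, and we could apply Claim \ref{second} with $v=u'$. But then $\alpha_F=-\langle e_u,e_{v'}\rangle_F\le0$ for both $F=B$ and $F=E$, contrary to that claim. So $Q\cup D$ is a clique.

For each $u\in Q$ choose a non-neighbour $f(u)\in K$, and put $\eta=\sum_{u\in Q}w_u(e_{f(u)}-e_u)$. For distinct $u,u'\in Q$ we have $\langle e_{f(u)}-e_u,e_{f(u')}-e_{u'}\rangle_E\ge0$: it equals $1$ if $f(u)=f(u')$, and otherwise both of its positive terms equal $1$. Hence $\langle\eta,\eta\rangle_E\ge0$. Together with (\ref{ends}), this shows that the density of $w+t\eta$ increases for $0\le t\le1$. So $w+\eta$, which is supported in $K$, lies in the component of $w$. By Lemmas \ref{climb} and \ref{pass}, $K$ contains a red $K_r$, and so $K$ is red.
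\end{proofc}

For $u\in Q$, let $N_K(u)$ be its set of neighbours in $K$. Write $u\preceq u'$ if $N_K(u)\subseteq N_K(u')$. This is a preorder on $Q$, and the words \emph{minimal}, \emph{maximal} and \emph{comparable} refer to it. The set
\[ L(u)=N_K(u)\cup\{u'\in Q:u\preceq u'\} \]
is a clique. Call $u$ \emph{strong} if $L(u)$ is a red clique with at least $r$ vertices.

\begin{claim}\label{order}
Let $u,u'\in Q$.
\begin{itemize}
\item If $u,u'$ are incomparable, then $uu'$ is blue and all edges from $u$ to $N_K(u)\setminus N_K(u')$ are red.
\item If $u$ meets a red edge, then there is a strong vertex $u_0\preceq u$.
\end{itemize}
\end{claim}

\begin{proofc}
For the first part, take any $v'\in N_K(u)\setminus N_K(u')$ and $v\in N_K(u')\setminus N_K(u)$. In Claim \ref{second} we have $\alpha_E=0$, so $\alpha_B>0$. Since $vv'$ is red, this forces $uu'$ to be blue and $uv',u'v$ to be red.

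For the second part, take a red $K_r$ containing $u$. By the first part its vertices in $Q$ are pairwise comparable. If $u_0$ is a least one, then this $K_r$ is contained in $L(u_0)$, so $u_0$ is strong.
\end{proofc}

Let $K_0$ be the set of vertices of $K$ which are non-adjacent to some maximal vertex of $Q$.

\begin{claim}\label{light}
The following hold.
\begin{itemize}
\item $\bar d(v)<z$ for every $v\in K_0$.
\item $w(\{u'\in Q:u'\preceq u\})<z$ for every $u\in Q$. In particular, $w_u<z$.
\item $d_B(v)<z$ and $w_v<y$ for every $v\in K$.
\end{itemize}
\end{claim}

\begin{proofc}
Let $uv$ be a blue edge with $v\in K$, so that $u\in Q$. By Claim \ref{order}, every non-neighbour $u'$ of $v$ is comparable with $u$, and hence $N_K(u')\subsetneq N_K(u)$. Thus no non-neighbour of $v$ is maximal. So the vertices of $K_0$ meet no blue edges, and the first part follows from (\ref{nondeg}).

For the second part we may assume that $u$ is maximal. It has a non-neighbour $v\in K_0$, and $v$ is non-adjacent to every $u'\preceq u$. Now apply the first part.

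For the third part, suppose that $v\in K$ has blue edges to two incomparable vertices $u,u'$. By Claim \ref{order}, $uu'$ is blue and there is a strong $u_0\preceq u$. Since $uv$ is blue, $v\notin L(u_0)$, so $u_0$ is a non-neighbour of $v$. The first paragraph, applied to $u'v$, gives $u_0\preceq u'$. But then the blue edge $uu'$ lies in $L(u_0)$, which is impossible. So the vertices joined to $v$ in blue are pairwise comparable, and the second part gives $d_B(v)<z$. Finally $w_v\le\bar d(v)<y$ by (\ref{nondeg}).
\end{proofc}

\begin{claim}\label{smallQ}
$w(Q)<2z$.
\end{claim}

\begin{proofc}
Suppose $w(Q)\ge2z$. Choose pairwise incomparable maximal vertices $u_1,\ldots,u_p$ and a partition $Q=\sqcup_{i=1}^pQ_i$ with $u\preceq u_i$ for all $u\in Q_i$. By Claim \ref{light} we have $w(Q_i)<\frac12w(Q)$ for each $i$, so $p\ge3$.

Put $m=|K|$ and $\ell=|K\setminus K_0|$. Let $c_i+1$ be the number of non-neighbours of $u_i$, all of which lie in $K_0$. For $i\ne j$ the edge $u_iu_j$ is blue. Since $K$ is red and $r\ge4$, its ends have at most $r-3$ common neighbours in $K$. Hence $\ell\le r-3$ and $c_i+c_j\ge m-r+1$. Number the parts so that $c_1\le c_2\le\cdots\le c_p$. Since $w(Q_1)<\frac12w(Q)$,
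\[ \sum_ic_iw(Q_i)\ge\tfrac12(c_1+c_2)\,w(Q)\ge(m-r+1)z. \]
Using Claim \ref{light} we deduce that
\[ (m-\ell)z>\sum_{v\in K_0}\bar d(v)\ge w(K_0)+\sum_i(c_i+1)w(Q_i)\ge1-\ell y+(m-r+1)z. \]
So $1<\ell y+(r-1-\ell)z\le z+(r-2)y$, contradicting (\ref{room}).
\end{proofc}

\begin{claim}\label{strong}
Every minimal vertex of $Q$ is strong.
\end{claim}

\begin{proofc}
Suppose $u$ is minimal and not strong. Every $u_0\preceq u$ has $L(u_0)=L(u)$, so by Claim \ref{order} all edges at $u$ are blue, and $u$ is comparable with every vertex of $Q$. Therefore $N_K(u)=D$, and the neighbours of $u$ are the other vertices of $Q\cup D$. Since $d_B(u)=d(u)$, inequality (\ref{lagr}) gives
\[ d(u)>\kappa(z)(1-z)=(r-2)y. \]
All weights are less than $y$ by Claim \ref{light}, so $|Q\cup D|\ge r$. Thus $Q\cup D$ is a blue clique, and $|D|\le1$. If $D=\{v\}$, then $w(Q)=d_B(v)<z$ and $d(u)<z+y$. If $D=\emptyset$, then $d(u)<2z$ by Claim \ref{smallQ}. In both cases $d(u)<2y\le(r-2)y$, a contradiction.
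\end{proofc}

Let $M$ be the set of minimal vertices of $Q$. By (\ref{ends}) each $u\in M$ meets a blue edge, and by Claim \ref{strong} all of its blue edges lie inside $Q$. Every vertex of $Q$ lies in one of the red cliques $L(u)$ with $u\in M$, and each of these contains $D$. So no blue edge meets $D$, and (\ref{nondeg}) gives $w_v<z$ for $v\in D$. Every vertex of $K\setminus D$ has a non-neighbour in $M$. Consequently,
\begin{align*}
1&\le\sum_{u\in M}\bar d(u)+w(Q\setminus M)+w(D)\\
&<|Q\cup D|\,z+\frac1\mu\sum_{u\in Q}\big(w(Q)-w_u\big)\le|Q\cup D|\,z+\frac{2(|Q|-1)z}{\mu}.
\end{align*}
By (\ref{room}) this forces $|Q\cup D|\ge r$. This clique has a blue edge, so it is blue. Hence $L(u)\cap Q=\{u\}$ for every $u\in M$, and so $M=Q$. It follows that every vertex of $Q$ has a neighbour in $K$, and that all edges between $Q$ and $K$ are red. By (\ref{nondeg}) and Claim \ref{smallQ},
\[ \bar d(v)<z\ \text{ for } v\in K,\qquad \bar d(u)<z+\frac{2z}{\mu}\ \text{ for } u\in Q. \]

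Choose distinct $u,u'\in Q$ so that $T=N_K(u)\cap N_K(u')$ is as large as possible. Let $W$ be the set of vertices of $Q\setminus\{u,u'\}$ adjacent to all of $T$. We claim that
\begin{equation}\label{TW}
\sum_{v\in T}\bar d(v)+w(W)\le(r-3)z.
\end{equation}
If $T\ne\emptyset$, then the clique $T\cup W\cup\{u,u'\}$ has edges of both colours, so $|T|+|W|\le r-3$ and (\ref{TW}) follows. If $T=\emptyset$, then a neighbour of $u$ in $K$ has no other neighbour in $Q$, so $w(W)<z$ and again (\ref{TW}) holds. Every vertex outside $W$ lies in $T\cup\{u,u'\}$ or has a non-neighbour there. Therefore
\[ 1\le\bar d(u)+\bar d(u')+\sum_{v\in T}\bar d(v)+w(W)<(r-1)z+\frac{4z}{\mu}. \]
Since $r\ge4$, this contradicts (\ref{room}).
\end{proof}

It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{balanced}]
Suppose that $G$ has no non-monochromatic $K_r$. We show that some class has at most $c(r,k)n^2$ edges.

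For $r=3$, take $a,b_1,\ldots,b_k$ from Theorem \ref{main3}, numbered so that $b_1=\max_ib_i$, and put $b=\sum_ib_i$. The quantity $2|E|-\max_i|E_i|$ increases with each $|E_i|$, and $\sum_ib_i^2\le b_1b$. Hence
\begin{equation}\label{linear}
2|E|-\max_i|E_i|\le2ab+b_1(b-a)-\tfrac12b_1^2\le2ab+\tfrac12(b-a)^2=\tfrac12n^2.
\end{equation}
The left side is at least $(2k-1)\min_i|E_i|$, as required. The construction with $a=(k-1)b_1$ and all $b_i$ equal shows that the constant is best possible.

For $r\ge4$, the first outcome of Theorem \ref{mainr} gives a class with at most $\frac{r-2}{2k(r-1)}n^2\le c(r,k)n^2$ edges. In the second outcome, the smallest class has at most
\[ \frac{\beta(\frac1{r-1})}{2(k-1)}\,n^2=\frac{r-2}{(k-1)(r-1)^2}\,n^2 \]
edges. If $(r,k)\ne(4,2)$, then $(k-1)(r-1)\ge2k$, so this is at most $c(r,k)n^2$. An evenly coloured balanced complete $(r-1)$-partite graph shows sharpness. If $(r,k)=(4,2)$, the smaller class has at most $\frac12\min\{\rho(z),\beta(z)\}n^2$ edges. This bound is largest when $\rho(z)=\beta(z)$, that is, when $(1-z)(1-2z)^2=8z^3$. The solution is $z=z_0$, and the construction for this value shows sharpness.
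\end{proof}

\begin{proof}[Proof of Corollary \ref{stone}]
Fix a large integer $m$. By Chebyshev's inequality, for large $n$ at least half of the $m$-subsets of $V$ induce more than $c(r,k)m^2$ edges of each colour. By Corollary \ref{balanced} and double counting, $G$ has at least $\delta n^r$ non-monochromatic copies of $K_r$, where $\delta>0$ does not depend on $n$. By averaging, there is a partition $V=\sqcup_{i=1}^rV_i$ such that a fixed positive proportion of these copies have one vertex in each part and share the same colour pattern.

Erd\H{o}s \cite{Er} proved that, for fixed $\delta'>0$ and $t$ and for large $n$, an $r$-uniform hypergraph with $\delta'n^r$ edges contains a complete $r$-partite subhypergraph with parts of size $t$. So $G$ contains a blow-up of a non-monochromatic $K_r$ with parts of size $|V(H)|$. A copy of $H$ in this blow-up has an edge between every two parts, since $H$ is not $(r-1)$-colourable. Hence it is non-monochromatic. For sharpness, note that a complete $(r-1)$-partite graph contains no copy of $H$.
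\end{proof}

\begin{proof}[Proof of Corollary \ref{covered}]
Apply Theorem \ref{weightedr} to the uniform weighting, and note that every edge of the main block lies in a $K_r$. The construction for the second outcome of Theorem \ref{mainr} shows sharpness.
\end{proof}

\end{document}
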